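\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newenvironment{statement}{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}{\par\medskip}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\sm}{\setminus}
\newcommand{\side}[2]{#1\langle #2\rangle}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1.}}

\begin{document}
\begin{center}
{\Large\scshape Subdivisions of $K_5$ in $4$-connected apex graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
We prove that a $4$-connected nonplanar apex graph of minimum degree at least $5$ contains a subdivided $K_5$, and that the same holds with ``projective-planar'' in place of ``apex''. For apex graphs neither constant can be lowered. Earlier results, including the Kelmans--Seymour theorem of He, Wang and Yu, assume $5$-connectivity. The main step is a theorem about $4$-disconnectors of arbitrary graphs. The same method proves Haj\'os' conjecture on $K_5$ for graphs that become planar when one edge is deleted.

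\head{Keywords} Subdivided $K_5$, apex graphs, Kelmans--Seymour theorem, Haj\'os' conjecture.

\head{Preamble} Graphs are finite and simple, and undefined terms follow~\cite{D}. We write $TK_5$ for a subdivision of $K_5$, $K_4^-$ for $K_4$ minus an edge, and $\delta(G)$ for the minimum degree of $G$. A \emph{$k$-disconnector} is a set of $k$ vertices whose deletion disconnects the graph. A vertex set is called connected if it induces a connected subgraph.\par}

\section{Introduction}

A graph is \emph{apex} if deleting some vertex leaves a planar graph. Aigner-Horev and Krakovski~\cite{AK} showed that every $5$-connected nonplanar apex graph contains $TK_5$ or $K_4^-$. By a theorem of Ma and Yu~\cite{MY1,MY2}, such a graph then always contains $TK_5$; see~\cite{A,KMY} for other proofs. We show that one unit of connectivity can be given up, as long as the degrees are kept.

\begin{statement}\label{main}
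Let $G$ be a $4$-connected nonplanar graph with $\delta(G)\ge5$. If $G$ is apex or projective-planar, then $G$ contains a $TK_5$.
\end{statement}

The strongest earlier result is the solution of the Kelmans--Seymour conjecture.

\begin{statement}\label{HWY}
\textbf{\upshape(He--Wang--Yu~\cite{HWY4})} Every $5$-connected nonplanar graph contains a $TK_5$.
\end{statement}

We use \sref{HWY} for the $5$-connected case of \sref{main}. The new content concerns graphs with a $4$-disconnector, to which \sref{HWY} does not apply. Call a vertex set $D$ \emph{flat} if the graph formed by the edges incident with $D$ can be drawn in a closed disc with the neighbours of $D$ on the boundary. The next statement makes no assumption on how the rest of the graph embeds.

\begin{statement}\label{local}
Let $G$ be a $4$-connected nonplanar graph with $\delta(G)\ge5$, let $X$ be a $4$-disconnector of $G$, and let $D$ be a component of $G-X$. Then $G$ contains a $TK_5$ if

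{\upshape(a)} $D$ is flat in $G$; or

{\upshape(b)} $D$ is flat in $G-v$ for some $v\in X$ that has at least three neighbours outside $D$.
\end{statement}

One reason to study connectivity $4$ is Haj\'os' conjecture that graphs with no $TK_5$ are $4$-colourable. It is open (see~\cite{G} for recent progress), and a smallest counterexample has connectivity exactly $4$ by~\cite{YZ} and \sref{HWY}. Our method settles it for a class of apex graphs.

\begin{statement}\label{hajos}
If $G-e$ is planar for some edge $e$ and $G$ contains no $TK_5$, then $G$ is $4$-colourable.
\end{statement}

The natural goals are \sref{main} for all graphs, and \sref{hajos} for all apex graphs. We have not been able to prove either.

\head{Sharpness} Glue three icosahedra along a facial triangle. The result is $3$-connected, nonplanar and apex, and has minimum degree $5$. It has no $TK_5$, since a $TK_5$ in a clique-sum of order $3$ yields one in a summand.

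Next, take the square of the cycle on $\mathbb Z_n$, with $n\ge7$ odd. It is $4$-connected and $4$-regular, and contracts to $K_5$. It is apex, since deleting a vertex leaves an outerplanar graph plus one edge. Suppose it contains a $TK_5$. Choose a branch vertex $i$ such that $i+1$ is not one, and let $J$ be the interval from the preceding branch vertex to $i$. Six edges leave $J$, and six paths of the $TK_5$ have exactly one end in $J$, so each of these edges lies on a different path. But two of them meet at $i+1$, a contradiction.

\head{Our proof of \sref{local}} The constructions are the familiar ones: a facial wheel completed by a fan, as in~\cite{AK,KMY}, or by two crossing paths, as in~\cite{MY1,XXYY}. Planar and apex sides of $5$-separations in $5$-connected graphs are treated in~\cite{MY1,KMY,HWY1}. There the wheel may miss one of the five separating vertices; here there is none to spare. We proceed as follows.
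\begin{enumerate}
\item[(S.1)] In a flat side we try to link a facial wheel to all four boundary vertices. If this fails, we find a smaller side with five boundary vertices, two of which can be identified without lowering any degree. Induction then gives a linked wheel, and (a) follows.
\item[(S.2)] For (b) we choose a neighbour $u$ of $v$ in $D$ and try to link its facial wheel to $v$ by three paths. Together with $uv$, these give a $TK_5$.
\item[(S.3)] If this fails, two vertices and the rim of $u$ cut off a region. With at most one exception, the neighbours of $v$ in that region are cofacial with $u$, so their edges to $v$ can be redrawn to end at $u$.
\item[(S.4)] The region is now flat and (S.1) applies to it. The rest of the rim and a path through $v$ supply the two crossing paths.
\end{enumerate}

\section{Preliminaries}

\head{Boundaries} For $D\subseteq V(G)$, let $\partial D=\partial_GD$ be the set of vertices outside $D$ with a neighbour in $D$; we call these the neighbours of $D$. Let $\side GD$ be the graph on $D\cup\partial D$ formed by the edges with an end in $D$. Thus $D$ is flat if and only if $\side GD$ remains planar when a vertex adjacent to all of $\partial D$ is added. In a plane graph, $D$ is flat in each of the following situations.

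\smallskip
(F.1) Some connected set disjoint from $D\cup\partial D$ is adjacent to every vertex of $\partial D$.

(F.2) $D$ is connected and $\partial D$ lies on a circuit that avoids $D$. The order of $\partial D$ around the disc is then its order on the circuit.

\head{Fans and two paths} A \emph{$k$-fan} from $w$ to $X$ consists of $k$ paths from $w$ to $X$ that share only $w$ and have no inner vertex in $X$. We use Menger's theorem freely, and also the following.

\begin{statement}\label{two}
\textbf{\upshape(Seymour~\cite{S}, Thomassen~\cite{T})} Let $t_1,t_2,t_3,t_4$ be distinct vertices of a graph in which every nonempty set of other vertices has at least four neighbours. Then either there are disjoint paths from $t_1$ to $t_3$ and from $t_2$ to $t_4$, or the graph can be drawn in a closed disc with $t_1,t_2,t_3,t_4$ on the boundary in this order.
\end{statement}

\head{Rims and arcs} Let $w$ be a vertex of a plane graph $Q$. If the face of $Q-w$ containing $w$ is bounded by a circuit $C$, then $C$ is the \emph{rim} of $w$. It consists of the vertices cofacial with $w$, and we write $U(w)$ for the set of those not adjacent to $w$. Rims exist when $Q$ is $3$-connected, and are induced when $Q$ is $4$-connected.

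Let $B$ be a vertex set disjoint from $V(C)\cup\{w\}$ such that $\partial B$ meets $C$. An \emph{arc} is a component $A$ of $C-\partial B$. Its \emph{ends} are the vertices $x,y\in\partial B$ just before and after $A$ on $C$, possibly equal. Its \emph{body} $Y_A$ is the component of $Q-w-\partial B$ containing $A$. Bodies are disjoint from $B$.

\begin{statement}\label{arc}
Suppose $B$ is connected, or two vertices are each adjacent to every component of $B$.

{\upshape(a)} An arc $A$ with ends $x,y$ satisfies $Y_A\cap V(C)=A$ and $\partial Y_A\subseteq\{w,x,y\}\cup(\partial B\sm V(C))$.

{\upshape(b)} If $B$ is connected, then no vertex of $\partial B\sm V(C)$ has neighbours in two bodies.
\end{statement}

\pf If (a) fails, there is a path $R$ from $A$ to some $p\in V(C)\sm(A\cup\{x,y\})$ with its inner vertices in $Y_A$. Then $x\ne y$. There is an $xy$-path $R'$ with its inner vertices in $B$, except possibly for one of the two vertices of the hypothesis, which we choose different from $p$. The paths $R,R'$ are disjoint, they lie in the closed disc bounded by $C$ that avoids $w$, and their ends alternate on $C$. This is impossible. For (b), argue in the same way, with $R$ running from one arc to the other through the two bodies and their common neighbour.\QED

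When $B$ is connected, let $\sigma_A$ be the number of vertices of $\partial B\sm V(C)$ adjacent to $Y_A$, and let $\rho$ be the number of neighbours of $w$ that lie in $\partial B$. All other neighbours of $w$ lie in arcs. By \sref{arc},
\begin{equation}\label{count}
|\partial Y_A|\le3+\sigma_A\qquad\mbox{and}\qquad \rho+\sum_A\sigma_A\le|\partial B\sm U(w)|.
\end{equation}

\section{Linked wheels in flat hammocks}

Adapting a term of~\cite{AK}, we call $H=\side HD$ a \emph{hammock} with \emph{interior} $D$ and \emph{boundary} $X=\partial D$ if $|X|=4$ and every nonempty subset of $D$ has at least four neighbours. It is \emph{flat} if $D$ is flat. A \emph{linked wheel} in $H$ consists of a vertex $w\in D$, a circuit $C$ in $H[D]-w$, and a $4$-fan from $w$ to $X$ each of whose paths meets $C$ in exactly one vertex.

If $H$ is drawn in a disc with $X$ on the boundary, the fan cuts the disc into four sectors, and each of the four segments of $C$ lies in one sector. So the paths meet $C$ in the cyclic order of $X$. Hence \emph{a linked wheel, together with two disjoint paths that avoid $D$ and join opposite vertices of $X$, forms a $TK_5$.}

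\begin{statement}\label{wheel}
A flat hammock with at least two interior vertices, at most one of which has degree $4$, contains a linked wheel.
\end{statement}

\pf Let $H$ be a counterexample with $|D|$ minimum. Then
\begin{equation}\label{five}
\mbox{every $Y\subsetneq D$ with $|Y|\ge2$ has at least five neighbours.}
\end{equation}
Indeed, suppose $|\partial Y|=4$. There are four disjoint paths from $\partial Y$ to $X$, and they avoid $Y$. They show that $\side HY$ is a flat hammock, and they extend its linked wheel to one in $H$.

Draw $H$ in a disc. Let $Q$ be the plane graph obtained by adding the $4$-circuit through $X$ along the boundary and a vertex $z$ adjacent to all of $X$. The set $D$ is connected, as two components and $z$ would give a $K_{3,3}$ minor. After deleting at most three vertices of $Q$, every component meets $X\cup\{z\}$, and what remains of $X\cup\{z\}$ lies in one component. So $Q$ is $4$-connected.

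\head{The hub} Let $n=|D|$. Since $Q-z$ has a face of length $4$, the graph $H$ has at most $3n+1$ edges. If $H[D]$ were outerplanar, it would have at most $2n-3$ edges, and the degrees of the vertices of $D$ would sum to at most $5n-2$. But they sum to at least $5n-1$. Hence some $w\in D$ is not incident with the face of $H[D]$ containing $X\cup\{z\}$. The rim $C$ of $w$ lies in $D$. Put $U=U(w)$.

Four disjoint paths in $H-w-U$ from the neighbours of $w$ to $X$ would give a linked wheel. So some set $S$ of at most three vertices of $H-w-U$ meets all such paths. Let $B$ be the component of $Q-w-U-S$ containing $z$. Then $B$ avoids $C$, we have $X\subseteq B\cup\partial B$ and $\partial B\subseteq U\cup S$, and $\partial B$ meets $C$ by $4$-connectivity.

\head{A side with five neighbours} Every body is a proper subset of $D$. By (\ref{count}) and (\ref{five}), every arc $A$ has $\sigma_A\ge1$, and $\sigma_A=1$ implies $|Y_A|=1$. Since $w$ has more than $|S|$ neighbours, some arc $A$ has $\sigma_A\ge2$. By (\ref{count}), either $A$ contains all neighbours of $w$, or $\sigma_A=2$ and $A$ contains all but one of them, say $w_1$. Let $x,y$ be the ends of $A$ and put $Y=Y_A\cup\{w\}$. Then $Y$ is connected, $Y\subsetneq D$, and $|\partial Y|\le5$. So $|\partial Y|=5$ by (\ref{five}). In particular $x,y$, and $w_1$ if it exists, are distinct.

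There is a connected set $Z$, disjoint from $Y\cup\partial Y$, that is adjacent to all of $\partial Y$. We can take $Z=B$ unless $w_1$ exists and is not in $\partial B$. In that case $\{w_1\}$ is a body, and we add to $B$ the neighbour of $w_1$ in $\partial B\sm V(C)$.

Put $(p,q)=(x,w_1)$ if $w_1$ exists, and $(p,q)=(x,y)$ otherwise. Then $p,q\in D$ lie on a common face $f$ at $w$. The $pq$-path through $w$ on the boundary of $f$ has at least two inner vertices, all in $Y$.

We claim that $p$ and $q$ have no common neighbour $m\in Y$. Otherwise choose an inner vertex $r\ne m$ of that path, and let $Y'$ be the component of $\side HY-\{p,q,m\}$ containing $r$. It is adjacent to $m$, because $Y$ is connected. It meets $\partial Y$, because $H$ is a hammock, and so it is adjacent to $Z$. Add a vertex $\varphi$ in $f$ adjacent to $p,q,r$. Now $\{\varphi,m,Z\}$ and $\{p,q,Y'\}$ form a $K_{3,3}$ minor of a plane graph. This proves the claim.

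\head{The induction} Let $H'$ be obtained from $\side HY$ by identifying $p$ and $q$. By the claim, all degrees in $Y$ are preserved. By this and (\ref{five}), $H'$ is a hammock. The identification can be made across $f$, so $H'$ is flat by (F.1). Hence $H'$ contains a linked wheel. In $H$, the four paths of this wheel end at all vertices of $\partial Y$ except one of $p,q$, say $q$.

There are four disjoint paths in $H-q$ from $\partial Y\sm\{q\}$ to $X$. Otherwise $q$ and at most three further vertices would cut off a subset of $D\sm\{q\}$ containing $Y$, contrary to (\ref{five}). These paths avoid $Y$ and extend the wheel to a linked wheel in $H$.\QED

\begin{statement}\label{flat}
Let $G$ be $4$-connected and nonplanar, and let $D$ be a flat set with exactly four neighbours. If all vertices of $D$ have degree at least $5$, then $G$ contains a $TK_5$.
\end{statement}

\pf The graph $\side GD$ is a flat hammock with $|D|\ge2$, so it contains a linked wheel by \sref{wheel}. By \sref{two}, $G-D$ has disjoint paths joining opposite boundary vertices, for otherwise $G$ would be planar.\QED

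\section{Proof of \sref{local}}

Part (a) is contained in \sref{flat}. Assume (b), and suppose that $G$ contains no $TK_5$. By \sref{flat},
\begin{equation}\label{noflat}
\mbox{no set with exactly four neighbours is flat in $G$.}
\end{equation}

\head{A minimal side} Let $F$ be a minimal nonempty subset of $D$ with at most three neighbours in $G-v$. By $4$-connectivity, $\partial_GF=T\cup\{v\}$ for a $3$-set $T=\{a,b,c\}$. Also $|F|\ge2$, as $\delta(G)\ge5$. Let $N$ be the nonempty set of neighbours of $v$ in $F$, and let $O=V(G)\sm(F\cup\partial_GF)$, which is also nonempty.

There are three disjoint paths from $T$ to $X\sm\{v\}$ in $\side GD-v$, so $F$ is flat in $G-v$. Let $Q$ be the plane graph obtained from $\side GF-v$ by adding the triangle $abc$ as the boundary of the outer face. By minimality, every nonempty proper subset of $F$ has at least four neighbours in $Q$. As $T$ is a clique, it follows that $Q$ is $4$-connected. Let $f_{ab},f_{bc},f_{ca}$ be the inner faces of $Q$ incident with the edges of the triangle.

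We need two facts about the rest of $G$.

\smallskip
(O.1) \emph{$G-F$ has a $3$-fan from $v$ to $T$.}

(O.2) \emph{For every labelling of $T$, the graph $G-F$ has disjoint paths from $a$ to $b$ and from $c$ to $v$.}
\smallskip

\noindent If (O.1) fails, at most two vertices separate $v$ from $T$ in $G-F$. Since $v$ has three neighbours outside $F$, these vertices and $v$ disconnect $G$, a contradiction. If (O.2) fails, then $O$ is flat by \sref{two}, contrary to (\ref{noflat}).

Rims in $Q$ are induced. So the rim of a vertex $u\in F$ contains at most two vertices of $T$, and if it contains $a$ and $b$ then $u$ lies on $f_{ab}$. Call $u$ \emph{inner} if its rim contains at most one vertex of $T$.

\head{A degenerate case} Suppose every vertex of $N$ has at most two neighbours in $F$. Then each is adjacent to two vertices of $T$, and with them bounds one of $f_{ab},f_{bc},f_{ca}$. In particular $|N|\le3$.

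Let $|N|\le2$, with one vertex of $N$ on $f_{ab}$, say. Delete from $\side GF$ the edge from $v$ to the other vertex of $N$, if there is one. We obtain a flat hammock with boundary $a,v,b,c$ in this order and at most one interior vertex of degree $4$. Now \sref{wheel} and (O.2) give a $TK_5$.

Let $N=\{u_1,u_2,u_3\}$, with these vertices on $f_{ab},f_{bc},f_{ca}$ respectively. Deleting $T$ from the rims of $a$, $b$, $c$ leaves three paths in $F$ that join the vertices of $N$ in pairs. These paths form a circuit: for instance, a vertex $p\in F\sm\{u_1\}$ cofacial with both $a$ and $b$ would make $\{a,b,p\}$ separate $u_1$ from $c$ in $Q$. This circuit, the edges $vu_1,vu_2,vu_3,au_1,bu_2,cu_3$, and a $4$-fan from a vertex of $O$ to $T\cup\{v\}$ form a $TK_5$.

\head{Starts and targets} We may therefore choose $u\in N$ as in one of the following cases. In each case we define a plane graph $Q'$ with a new vertex $z$, and sets of \emph{starts} and \emph{targets}.
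\begin{enumerate}
\item[(I)] \emph{$u$ is inner.} Obtain $Q'$ from $Q$ by joining $z$ to all of $T$. The starts are all neighbours of $u$ in $Q$. The targets are the vertices of $(N\sm\{u\})\cup T$.
\item[(II)] \emph{No vertex of $N$ is inner, and $u$ lies on $f_{ab}$ and has at least three neighbours in $F$.} Obtain $Q'$ from $Q-bc-ca$ by joining $z$ to all of $T$ and to all vertices of $N$ not on $f_{ab}$. These vertices lie on $f_{bc}$ or $f_{ca}$, so $Q'$ is plane. The starts are the neighbours of $u$ in $F$. The targets are the vertices of $(N\sm\{u\})\cup\{c\}$.
\end{enumerate}
In both cases there are at least three starts, and $u$ has the same rim $C$ in $Q$ and $Q'$. Let $W$ be the set of vertices of $C$ that are not starts. In case (I), $C$ is a circuit of $G$. In case (II) it becomes one when $ab$ is replaced by the $ab$-path of (O.2), and we make this replacement whenever $C$ is used in $G$.

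Suppose $Q'-u-z-W$ has three disjoint paths from starts to targets. Choose them minimal. Extend each to $v$, by an edge if it ends in $N$, and otherwise by a path from (O.1) in case (I) or from (O.2) in case (II). With $C$, three edges at $u$, and $uv$, we get a $TK_5$ whose branch vertices are $u$, $v$ and three starts.

So some set $S$ of at most two vertices of $Q'-u-z-W$ meets all paths from starts to targets in that graph. Let $B$ be the union of the components of $Q'-u-W-S$ that contain $z$ or a target. Then $B$ avoids $C$, and $T\subseteq B\cup\partial B$ and $\partial B\subseteq W\cup S$.

\begin{statement}\label{far}
$\partial B$ meets $C$. In case {\upshape(II)}, $B$ is connected. In case {\upshape(I)}, $|S|=2$ and every component of $B$ is adjacent to both vertices of $S$.
\end{statement}

\pf In case (II) we have $a\in\partial B$, and every target off $C$ is adjacent to $z$.

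In case (I), $T$ is the only disconnector of $Q'$ with at most three vertices. So every component $L$ of $B$ has a neighbour on $C$. Suppose $L$ has at most one neighbour in $S$, and apply \sref{arc} to $L$. Some arc $A$ contains a neighbour of $u$. For every such arc, $\partial Y_A$ is a disconnector containing $u$, so it has at least four vertices and $\sigma_A\ge1$. By (\ref{count}), $A$ therefore contains all neighbours of $u$, and $\sigma_A=1$. Then $Y_A\cup\{u\}$ has at most three neighbours, namely the ends of $A$ and one vertex off $C$. These form $T$, contradicting that $u$ is inner.\QED

\head{A flat hammock} By \sref{far} we can apply \sref{arc}(a) to $B$. Every body lies in $F\sm\{u\}$. Every start in $N\cup\partial B$ belongs to $S$, and some start does not belong to $S$.

We claim that some body has at least two vertices. Otherwise each start outside $S$ is a body by itself. It is not in $N$, so it has five neighbours in $Q$. These must be $u$, the ends of its arc, and two vertices of $S$ off $C$. Hence no start lies in $S$, and three starts form a $K_{3,3}$ with $S\cup\{u\}$, a contradiction.

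Fix an arc $A$, with ends $x,y$, whose body $Y$ has at least two vertices. Put $S'=\partial B\sm V(C)$, a subset of $S$. Since $Y$ has at least four neighbours in $Q$, the set $S'$ is nonempty, and so $B\cup S'$ is connected. Every target outside $W\cup S$ lies in $B$. Therefore
\begin{equation}\label{whereN}
N\cap Y\subseteq(A\cap U(u))\cup(S\sm S').
\end{equation}

Modify $Q'$ as follows. Join $u$, through its incident faces, to $x$, to $y$ and to every vertex of $N\cap A\cap U(u)$. Contract $B\cup S'$ to a vertex $s^*$ and delete parallel edges. If $x=y$, the edges $xu$ and $xs^*$ divide the other edges at $x$ into two intervals; split $x$ accordingly into two vertices, again called $x$ and $y$, each adjacent to $u$ and $s^*$. The resulting graph is plane, and $uxs^*y$ is a circuit in it. Let $H$ be the graph formed by its edges incident with $Y$. By (F.2), $Y$ is flat in $H$, with boundary $u,x,s^*,y$ in this order.

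\begin{statement}\label{isham}
$H$ is a hammock, and at most one vertex of $Y$ has degree $4$ in $H$.
\end{statement}

\pf For a vertex of $N\cap A\cap U(u)$, the new edge to $u$ replaces the edge to $v$. Suppose $|S'|=1$. Then no two neighbours of $Y$ were identified, so every nonempty subset of $Y$ still has four neighbours. By (\ref{whereN}), only the possible vertex of $S\sm S'$ has smaller degree in $H$ than in $G$, and it loses only its edge to $v$.

Now let $S'=S=\{s_1,s_2\}$. Only common neighbours of $s_1$ and $s_2$ lose degree, each by one. Suppose $Y$ contains two of them, $m$ and $m'$. No single vertex of $Y$ separates $\{m,m'\}$ from $\{u,x,y\}$ in $\side QY-S$, since with $S$ it would cut off a subset of $Y$ with at most three neighbours. So there are paths through $Y$ from $m$ and from $m'$ to $\{u,x,y\}$ that are disjoint except possibly at their last vertices. Let $L$ be a component of $B$ adjacent to $x$; it is adjacent to $s_1$ and $s_2$. In the plane graph $Q'+ux+uy$, the triples $\{m,m',L\}$ and $\{s_1,s_2,\{u,x,y\}\}$ now yield a $K_{3,3}$ minor, a contradiction.

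Finally, suppose a nonempty connected set $Y'\subseteq Y$ has at most three neighbours in $H$. Then it has exactly four in $Q$, including $s_1$ and $s_2$. If $Y'$ is adjacent to $u$ in $H$, then it meets $A$. It then has two neighbours on the path from $x$ through $A$ to $y$, and with $u$ and $s^*$ that makes four. So $Y'$ is not adjacent to $u$ in $H$, and by (\ref{whereN}) it avoids $N$. Thus $\partial_GY'=\partial_QY'$ is a $4$-disconnector of $Q$ separating $Y'$ from $u$. The component containing $u$ is adjacent to all four of its vertices. By (F.1), $Y'$ is flat in $G$, contrary to (\ref{noflat}).\QED

\head{The subdivision} By \sref{isham} and \sref{wheel}, $H$ contains a linked wheel. In $G$, its four paths end at $x$, at $y$, at some $s\in S'$, and at $u$ or $v$. If the last one ends at $u$, extend it by $uv$.

Join $x$ to $y$ by $C-A$. (If $x$ was split, the two paths already meet there.) To join $s$ to $v$, follow a path from $s$ to $z$ through the component of $B$ containing $z$, and stop at the first target, which may be $s$ itself. Continue to $v$ by an edge, or by a path from (O.1) or (O.2), as before. This path avoids $C$, $Y$ and $u$. We have joined both pairs of opposite boundary vertices by disjoint paths, so $G$ contains a $TK_5$. This contradiction proves \sref{local}.\QED

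\section{Proof of \sref{main}}

By \sref{HWY} we may assume that $G$ has a $4$-disconnector $X$. Let $D_1,D_2$ be two components of $G-X$; each is adjacent to all of $X$. By \sref{local}(a) we may assume that neither is flat. It suffices to find such $X,D_1,D_2$ and a vertex $v\in X$ for which both $D_1$ and $D_2$ are flat in $G-v$. For then one of them contains at most half of the neighbours of $v$, so at least three neighbours lie outside it, and \sref{local}(b) applies.

\head{Apex graphs} Let $G-v$ be planar. If $v\in X$, we are done by (F.1). Otherwise we may assume $v\notin D_1$. Let $D$ be the component of $G-X$ containing $v$. As $\delta(G)\ge5$, the graph $D-v$ has a component $D'$. Since $D_1$ is not flat, (F.1) shows that $D'$ is not adjacent to all of $X$. Hence $\partial D'$ is a $4$-disconnector containing $v$, and we use it in place of $X$.

\head{Projective-planar graphs} Embed $G$ in the projective plane and put $H_i=\side G{D_i}$. A connected subgraph with no noncontractible circuit lies in a disc. If this held for $H_i$, then $D_i$ would be flat, since $X$ lies on the face of $H_i$ containing $D_{3-i}$. So each $H_i$ has a noncontractible circuit.

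Take a spanning tree of $H_i$ in which the vertices of $X$ are leaves. Some fundamental circuit $C_i$ is noncontractible, and it meets $X$ in at most one vertex. Any two noncontractible circuits in the projective plane meet, so $C_1$ and $C_2$ pass through the same vertex $v\in X$. If $H_i-v$ had a noncontractible circuit, it would be disjoint from $C_{3-i}$. So $H_i-v$ lies in a disc, and as before $D_i$ is flat in $G-v$.\QED

\section{Proof of \sref{hajos}}

All colourings use four colours. We begin with a form of Birkhoff's argument for rings of size four~\cite{B}, combined with the Four Colour Theorem~\cite{RSST}.

\begin{statement}\label{birk}
Let $H$ be drawn in a closed disc with an independent set $X$, $|X|\le4$, on the boundary. If $|X|\le3$, every colouring of $X$ extends to $H$. If $|X|=4$, all colourings of $X$ that do not extend induce the same partition of $X$.
\end{statement}

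\pf If $|X|\le3$, identify the vertices of $X$ with equal colours, join the others pairwise, and apply the Four Colour Theorem. Let $X=\{t_1,t_2,t_3,t_4\}$ in cyclic order. If two consecutive vertices have the same colour, identify them and use the previous case. The remaining patterns are $1212$, $1213$, $1232$ and $1234$.

Add the circuit $t_1t_2t_3t_4$, and then either join or identify one pair of opposite vertices. The four resulting planar graphs show that each of the pairs
\[
\{1232,1234\},\quad\{1213,1234\},\quad\{1212,1213\},\quad\{1212,1232\}
\]
contains a pattern that extends. So if two patterns fail, those that extend are exactly $\{1213,1232\}$ or exactly $\{1212,1234\}$. In a colouring of $H$ with pattern $1213$, there cannot be both a $\{1,4\}$-coloured $t_1t_3$-path and a $\{2,3\}$-coloured $t_2t_4$-path. A Kempe change therefore gives $1234$ or $1212$, up to renaming colours. Similarly $1212$ gives $1232$ or $1213$. Both possibilities are thus excluded.\QED

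Let $G$ be a counterexample to \sref{hajos} with the fewest vertices. Let $e=uv$, and fix a plane embedding of $P=G-e$. Then $G$ is nonplanar and $2$-connected, and $\delta(G)\ge4$. Every topological minor of $G$ has no $TK_5$ and is planar after deleting at most one edge. So every topological minor with fewer vertices is colourable.

For a smallest counterexample to Haj\'os' conjecture among all graphs, $4$-connectivity is due to Yu and Zickfeld~\cite{YZ}, and the analogue of (\ref{small}) below to Xie, Xie, Yu and Yuan~\cite{XXYY}. Our $G$ is minimal only within a smaller class, so we prove what we need.

\head{Connectivity} If $\{a,b\}$ disconnects $G$, then one side forces $a$ and $b$ to have the same colour. That side plus $ab$ is a smaller topological minor with no colouring. So $G$ is $3$-connected and $P$ is $2$-connected.

Suppose $\{a,b\}$ disconnects $P$. Then it separates $u$ from $v$; let $D$ be the component containing $u$. By (F.1) and \sref{birk}, every colouring of $\{a,b\}$ extends to $\side PD$. Hence a colouring $\gamma$ of $G-D$ fails to extend to $G$ only if it forces $u$ to have colour $\gamma(v)$. Colours not used on $a,b$ can be interchanged, so this requires $\gamma(v)\in\{\gamma(a),\gamma(b)\}$. When $a$ and $b$ have distinct colours, $u$ is forced to agree with at most one of them, independently of $\gamma$. So we may assume that every failing $\gamma$ has $\gamma(v)=\gamma(a)$. But $G-D+va$ is a smaller topological minor, and its colourings extend to $G$. Hence $P$ is $3$-connected.

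If $X$ is a $3$-disconnector of $G$, some component $D$ of $G-X$ avoids $u$ and $v$. It is flat by (F.1), so every colouring of $G-D$ extends, by \sref{birk}. Hence $G$ is $4$-connected.

\begin{statement}\label{reduce}
Let $D$ and $X$ be disjoint, with $|D|\ge2$ and $|X|=4$, and suppose $G[D\cup X]$ has a $4$-fan from a vertex of $D$ to $X$. Then the colourings of $G-D$ do not all induce the same partition of $X$.
\end{statement}

\pf Suppose they all induce $\pi$. If two vertices of $X$ lie in one class of $\pi$, join them in $G-D$. Otherwise add to $G-D$ a vertex adjacent to all of $X$. By the fan, the result is a smaller topological minor of $G$. Its colourings do not induce $\pi$, a contradiction.\QED

No colouring of $G-D$ extends to $G$. So by \sref{birk}, \sref{reduce} and $4$-connectivity,
\begin{equation}\label{small}
\mbox{a flat set of $G$ with exactly four neighbours is a single vertex.}
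\end{equation}

\head{The rim of $u$} Let $C$ be the rim of $u$ in $P$ and put $U=U(u)$. As $G$ is nonplanar, $v$ is not on $C$. A $3$-fan in $P-u-U$ from $v$ to the neighbours of $u$ would give a $TK_5$, together with $C$ and four edges at $u$. So some set $S$ of at most two vertices separates $v$ from the neighbours of $u$ in $P-u-U$. Let $B$ be the component of $P-u-U-S$ containing $v$. As $P$ is $3$-connected, $\partial B$ meets $C$.

Bodies avoid $u$ and $v$, so each has at least four neighbours in $P$, and every arc has $\sigma_A\ge1$. Suppose $\sigma_A=1$. Join $u$ to the ends of $A$, and contract $B$ onto the neighbour of $Y_A$ in $\partial B\sm V(C)$. By (F.2), $Y_A$ is flat, so $|Y_A|=1$ by (\ref{small}).

Since $u$ has at least three neighbours in $P$, (\ref{count}) now gives an arc $A$ with $\sigma_A=2$ that contains all of them. Its ends $x,y$ lie on a common face $f$ at $u$. Put $D=Y_A\cup\{u\}$ and $X=\partial_PD=\{x,y\}\cup S$. Then $B$ is adjacent to all of $X$, and $u$ has no neighbour in $X$. Consequently \sref{birk} applies to any graph obtained from $\side PD$ by identifying some of $u,x,y$, or joining $u$ to $x$ or $y$, across $f$.

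Let $\gamma$ be a colouring of $G-D$. Suppose $\gamma(x)=\gamma(y)$, which includes the case $x=y$. Identify $x$ and $y$. Join $u$ to the resulting vertex if $\gamma(v)=\gamma(x)$, and otherwise identify $u$ with it as well. Three boundary vertices remain, so $\gamma$ extends, and $u$ receives a colour other than $\gamma(v)$. This colours $G$. Hence $\gamma(x)\ne\gamma(y)$ and $|X|=4$.

Form three graphs from $\side PD$: let $H_1$ identify $u$ with $x$, let $H_2$ identify $u$ with $y$, and let $H_3$ join $u$ to both. Since $\gamma$ does not extend to $G$, its restriction to $X$
\begin{itemize}
\item does not extend to $H_1$ if $\gamma(v)\ne\gamma(x)$;
\item does not extend to $H_2$ if $\gamma(v)\ne\gamma(y)$;
\item does not extend to $H_3$ if $\gamma(v)\in\{\gamma(x),\gamma(y)\}$.
\end{itemize}
So it fails for at least two of the three graphs. Any two colourings of $G-D$ thus fail for a common $H_i$, and by \sref{birk} they induce the same partition of $X$.

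Choose $r\in Y_A$. By \sref{reduce}, $\side PD$ has no $4$-fan from $r$ to $X$. So $r$ lies in a connected set $D'\subseteq D$ with exactly three neighbours in $P$. Since $G$ is $4$-connected, $u\in D'$. Walking from $u$ along the boundary of $f$ in both directions, we reach distinct vertices $p,q\in\partial_PD'$. The component of $P-\partial_PD'$ containing $v$ is adjacent to all three vertices of $\partial_PD'$. Contract it onto the third one, and place a new copy of $v$ in $f$, adjacent to $u$, $p$ and $q$. By (F.2), $D'$ is flat in $G$. It has four neighbours in $G$ and contains both $u$ and $r$, contrary to (\ref{small}).\QED

\end{document}
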